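\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Optimal Quantum Hashing with Logarithmically Many QKD States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that randomly chosen BB84 states can hash \(n\) bits into
\(3\log n-\log\log n+O(1)\) qubits, with collision fidelity and verification
error at most \(1/(2n)\) and with vanishing accessible information. For this
verification error the length is optimal up to an additive constant. The
previous BB84 construction uses at least \(n/2\) qubits. We also give an
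explicit BB84 hash of length \(O(\log n)\) that hides its input against joint
measurements of \((1-o(1))n/\log n\) copies. No quantum hash function with the
same error withstands asymptotically more copies.
\end{abstract}

\section*{INTRODUCTION}

A quantum hash \cite{BCWW,AV} is a short quantum state against which a
candidate input can be tested, but from which little about the input can be
read. Vasiliev and Zinnatullin \cite{VZ} built such a hash from the four states
of the BB84 quantum key distribution (QKD) protocol \cite{BB84}. With
\(l=\lceil\log n\rceil\), their function maps \(n\) bits to between
\(\lceil n/2\rceil\) and \(\lceil n/2\rceil+l(l+1)/2\) qubits, and distinct
hashes have fidelity at most \(1/(2n)\).

Shorter fingerprints are known if either secrecy or the restriction to BB84
states is dropped. A classical randomized fingerprint with error \(\eps\) can
have \(\log(n/\eps^2)+4\) bits \cite{LMW}, but classical fingerprints leak
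\(\Omega(\log n)\) bits when \(\eps=1/(2n)\) \cite{GI}. Gavinsky and Ito
\cite{GI}, and later Fawzi, Hayden and Sen \cite{FHS}, obtained mixed-state
fingerprints on \(O(\log n)\) qubits with polynomially small error and leakage.
Their constructions are probabilistic, use entangled states and measurements,
and bound the leakage of one copy.

In this paper, we obtain logarithmic length and vanishing leakage using only
BB84 preparations and BB84 measurements. In Section~1 we find the optimal length
in the deterministic model of \cite{VZ}, which is \(n/2+(1/4+o(1))l^2\). To go
below \(n/2\) we let the sender use private random bits, as a QKD transmitter
already does. Section~2 contains the uncertainty relation behind our secrecy
bounds. In Section~3 we determine the optimal length of a randomized hash up to
an additive constant. In Section~4 we give an explicit hash that tolerates an
asymptotically optimal number of copies.

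Both randomized constructions hide a classical fingerprint in bases derived from
the input. Deriving BB84 bases from a secret is an idea from password-based
identification \cite{DFSS}, and locking a classical message in BB84 states with
a short key was achieved in \cite{FHS}.

\section{QUANTUM HASHING WITH BB84 STATES}

Logarithms are binary, and \(l=\lceil\log n\rceil\) throughout. For
\(v,b\in\{0,1\}^k\) we call
\[
    \ket{v}_b=\bigotimes_{i=1}^k H^{b_i}\ket{v_i}
\]
a \(k\)-qubit BB84 state with basis \(b\), where \(H\) is the Hadamard gate.
A quantum hash function \(\rho\) assigns a \(k\)-qubit density matrix \(\rho_x\)
to every \(x\in\{0,1\}^n\). It is a \emph{BB84 hash function} if every
\(\rho_x\) is a mixture of BB84 states, and it is \emph{deterministic} if every
\(\rho_x\) is a single BB84 state.

Let \(\Pi_x\) be the projector onto the support of \(\rho_x\). The collision
fidelity and the verification error are
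\[
    F(\rho)=\max_{x\ne y}\|\sqrt{\rho_x}\sqrt{\rho_y}\|_1^2,\qquad
    \eps(\rho)=\max_{x\ne y}\Tr(\Pi_y\rho_x).
\]
A test that always accepts \(\rho_y\) has acceptance operator at least
\(\Pi_y\). Thus \(\eps(\rho)\) is the least possible error of a verifier who
never rejects the right input. The measurement \(\{\Pi_y,I-\Pi_y\}\) cannot
decrease fidelity, so \(F(\rho)\le\eps(\rho)\). For pure states both quantities
equal the collision threshold of \cite{VZ}.

Following \cite{GI}, we measure leakage by accessible information. Let
\(I_T(\rho)\) be the supremum, over all measurements of \(\rho_x^{\otimes T}\),
of the mutual information between a uniform \(x\) and the outcome \(o\). For a
measurement with nonzero elements \(E_o\), put
\[
    \nu(o)=2^{-kT}\Tr E_o,\qquad f(x,o)=\Tr(E_o\rho_x^{\otimes T})/\nu(o).
\]
Taking expectations over a uniform \(x\) and an independent \(o\sim\nu\), we
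have \(\E f=1\) and
\begin{equation}\label{eq:info}
    I(x;o)\le\E[f\log f]\le\log\E f^2.
\end{equation}
Indeed, \(\E[f\log f]-I(x;o)\) is the relative entropy of the true law of \(o\)
with respect to \(\nu\), and the second inequality is Jensen's.

We first settle the deterministic case. Let \(A(k,D)\) be the largest size of a
binary code of length \(k\) with pairwise distances at least \(D\).

\begin{lemma}\label{lem:packing}
For every integer \(D\ge1\), the largest set of \(k\)-qubit BB84 states with
pairwise fidelities at most \(2^{-D}\) has exactly \(2^kA(k,D)\) elements.
\end{lemma}
\begin{proof}
The fidelity of \(\ket{v}_b\) and \(\ket{v'}_{b'}\) is zero if \(b_i=b'_i\) and
\(v_i\ne v'_i\) for some \(i\). Otherwise it is \(2^{-d_H(b,b')}\), where
\(d_H\) is the Hamming distance. Taking all \(v\), and all \(b\) in an optimal
code, gives a set of the stated size.

Conversely, let \(\mathcal S\) be any admissible set. Independently in each
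position, choose one of \(\ket0,\ket1\) and one of \(H\ket0,H\ket1\) at random.
Keep the members of \(\mathcal S\) that consist of chosen states only. Each is
kept with probability \(2^{-k}\), so some choice keeps at least
\(2^{-k}|\mathcal S|\) of them. Two kept states have fidelity exactly
\(2^{-d_H(b,b')}\). Hence their bases are at distance at least \(D\), and
\(2^{-k}|\mathcal S|\le A(k,D)\).
\end{proof}

Nonzero fidelities of BB84 states are powers of \(1/2\), so the bound \(1/(2n)\)
corresponds to \(D=l+1\). Let \(k=\lceil(n+l\lceil l/2\rceil)/2\rceil\), which is
less than \(n\le2^l\) for large \(n\). The primitive narrow-sense BCH code of
length \(2^l-1\) and designed distance \(2\lceil l/2\rceil+1\) has at most
\(l\lceil l/2\rceil\) check bits \cite{MS}. Shortening it to length \(k\) gives
\(A(k,l+1)\ge2^{n-k}\).

In the other direction, suppose \(2^kA(k,l+1)\ge2^n\), so that \(k\ge n/2\).
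The Hamming bound with radius \(r=\lfloor l/2\rfloor\) gives
\[
    2k\ge n+\log\binom kr\ge n+r\log\frac n{2r}=n+\frac{l^2}2-O(l\log l).
\]
We have proved the following.

\begin{theorem}\label{thm:det}
The least length of a deterministic BB84 hash function with
\(F(\rho)\le1/(2n)\) is
\[
    \min\{k\;|\;2^kA(k,l+1)\ge2^n\}=\frac n2+\frac{l^2}4+O(l\log l).
\]
\end{theorem}

Short deterministic hashes also leak a constant fraction of the input. If the
\(\rho_x\) are distinct BB84 states, their average is at most \(2^{k-n}I\), so
the outcome of any basis measurement has entropy at least \(n-k\). For one of
the bases \(0^k\) and \(1^k\), its entropy conditioned on \(x\) is at most
\(k/2\). Therefore \(I_1(\rho)\ge n-3k/2\). For the function of \cite{VZ} this
is \(n/4-O(\log^2n)\).

\section{MEASURING SEVERAL BLOCKS IN ONE BASIS}

We identify \(\{0,1\}^L\) linearly with the field \(\F=\mathrm{GF}(2^L)\). For
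\(1\le t\le L\), let \([u]_t\) denote the first \(t\) bits of \(u\in\F\).
Distances between distributions are total variation distances.

Part (a) of the next lemma is due to Ng, Berta and Wehner \cite{NBW}. For one
block, part (b) follows from it by leftover hashing \cite{ILL}. The difficulty
is that several blocks share a basis and may be entangled. For instance, two
blocks formed by Bell pairs give identical outcomes in every basis. We deal with
this by reading the blocks in opposite orders in the two bases, a device also
used in quantum polar coding \cite{RDR}.

\begin{lemma}\label{lem:ur}
Take any state of \(J\) blocks of \(L\) qubits. Measure every block in the same
uniformly random basis \(b\in\{0,1\}^L\), and let \(p_b(v)\) be the probability
of the outcome \(v=(v_1,\ldots,v_J)\in\F^J\).
\begin{enumerate}
\item[(a)] If \(J=1\), then \(\E_b\sum_vp_b(v)^2\le(3/4)^L\).
\item[(b)] Let \(\alpha_1,\ldots,\alpha_J\in\F\) be uniform, and independent of
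each other and of \((b,v)\). On average over \(b\) and \(\alpha\), the law of
\(h_\alpha(v)=([\alpha_1v_1]_t,\ldots,[\alpha_Jv_J]_t)\) given \(b,\alpha\) is
within distance \(\sqrt{J2^t(3/4)^L}\) of uniform.
\end{enumerate}
\end{lemma}
\begin{proof}
Layer \(i\) consists of the \(i\)-th qubits of all blocks. We measure the layers
in the order \(i=1,\ldots,L\). Within layer \(i\), we take the blocks in
increasing order if \(b_i=0\) and in decreasing order if \(b_i=1\). Let
\(\pi_{ij}(v)\) be the probability of the \(i\)-th bit of \(v_j\), conditioned
on the bits that precede it in this order. After a history of probability zero
we set \(\pi_{ij}=1/2\). Put
\[
    W_j(v)=\prod_{i=1}^L\pi_{ij}(v),\qquad W_S(v)=\prod_{j\in S}W_j(v),
\]
so that \(p_b=W_1\cdots W_J\). We claim that, for uniform \(b\) and
\(v\sim p_b\),
\begin{equation}\label{eq:W}
    \E\,W_j(v)\le(3/4)^L\qquad(1\le j\le J).
\end{equation}

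Condition on the bases and outcomes of the layers before \(i\). This fixes
\(\pi_{i'j}\) for \(i'<i\) and the state of layer \(i\), while \(b_i\) is still
uniform. Consider an auxiliary experiment on that state, in which the qubits
before \(j\) are measured in basis \(0\) and those after \(j\) in basis \(1\).
Let \(\zeta\) and \(\xi\) be the expectations of the Pauli operators \(Z\) and
\(X\) in the resulting state of qubit \(j\). Then \(\zeta^2+\xi^2\le1\).

In the actual experiment with \(b_i=0\), the conditional bias of qubit \(j\) is
the conditional expectation \(\bar\zeta\) of \(\zeta\) given the outcomes before
\(j\). The mean of \(\pi_{ij}\) is therefore
\((1+\E\bar\zeta^2)/2\le(1+\E\zeta^2)/2\). For \(b_i=1\) we condition on the
outcomes after \(j\) and obtain the bound \((1+\E\xi^2)/2\). The average of the
two bounds is at most \(3/4\). Iterating over the layers proves
Eq.~\eqref{eq:W}. The case \(J=1\) is (a).

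For (b), fix \(b\) and write \(p=p_b\) and \(q=2^t-1\). Define
\[
    w(v)=\prod_{j=1}^J\frac1{1+qW_j(v)},\qquad
    \mu=\sum_vp(v)w(v),\qquad
    g_\alpha(a)=2^{tJ}\sum_{v:\,h_\alpha(v)=a}p(v)w(v).
\]
For uniform \(a\in\{0,1\}^{tJ}\) we have \(\E_ag_\alpha(a)=\mu\). Moreover,
\[
    2^{tJ}\Pr_\alpha[h_\alpha(v)=h_\alpha(v')]
    =\prod_j\bigl(1+q\,\mathbf 1[v_j=v'_j]\bigr).
\]
Expanding this product and writing \(v_S=(v_j)_{j\in S}\), we get
\begin{equation}\label{eq:second}
    \E_{\alpha,a}\,g_\alpha(a)^2
    =\sum_{S\subseteq\{1,\ldots,J\}}q^{|S|}\sum_{u\in\F^S}
    \Bigl(\sum_{v:\,v_S=u}p(v)w(v)\Bigr)^2.
\end{equation}

Let \(\bar S\) be the complement of \(S\). For every \(u\) we have
\(\sum_{v:\,v_S=u}W_{\bar S}(v)=1\), as one sees by summing out the free bits
from the last measured to the first. Since \(p=W_{\bar S}W_S\), Jensen's
inequality with the weights \(W_{\bar S}\) gives
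\[
    \Bigl(\sum_{v:\,v_S=u}p(v)w(v)\Bigr)^2\le\sum_{v:\,v_S=u}p(v)w(v)^2W_S(v).
\]
As \(\sum_Sq^{|S|}W_S=1/w\), the right-hand side of Eq.~\eqref{eq:second} is at
most \(\mu\). Hence \(\E_{\alpha,a}(1-g_\alpha(a))^2\le1-\mu\).

Since \(w\le1\), the density of \(h_\alpha(v)\) with respect to the uniform
distribution is at least \(g_\alpha\). Its mean distance from uniform is thus at
most \(\E_{\alpha,a}(1-g_\alpha(a))_+\le\sqrt{1-\mu}\). Finally,
\(1-w\le q\sum_jW_j\), so Eq.~\eqref{eq:W} gives \(\E_b(1-\mu)\le Jq(3/4)^L\).
Concavity of the square root completes the proof.
\end{proof}

\section{QUANTUM HASHING OF OPTIMAL LENGTH}

We begin with a lower bound that allows arbitrary verification measurements and
assumes no secrecy. As in converse theorems for identification codes \cite{AW},
we describe hashes by short lists of states and count the lists. We choose the
lists greedily, which gives the right dependence on \(\eps\).

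\begin{lemma}\label{lem:lower}
Let \(2^{-n}\le\eps\le1/16\). Every \(k\)-qubit BB84 hash function with
\(\eps(\rho)\le\eps\) satisfies
\[
    n\le2+2k\,(1+2^{k+10}\eps^2).
\]
\end{lemma}
\begin{proof}
Let \(\sigma=2^{-n}\sum_x\rho_x\), so that
\(\Tr(\Pi_x\sigma)\le2^{-n}+\eps\le2\eps\). Let \(\Gamma\) project onto the
eigenvectors of \(\sigma\) with eigenvalue at least \(2^{-k-1}\). Then
\(\Gamma\le2^{k+1}\sigma\) and \(\Tr(\Gamma\sigma)\ge1/2\). Consequently, at
least one third of the inputs satisfy \(\Tr(\Gamma\rho_x)\ge1/4\). Fix such an
\(x\). The operator \(B=\Pi_x\Gamma\Pi_x\) satisfies
\[
    0\le B\le I,\qquad\Tr B^2\le\Tr B\le2^{k+2}\eps,\qquad\Tr(B\rho_x)\ge1/4.
\]

We build a list of BB84 states that occur in the mixture \(\rho_x\), starting
from the empty list. Let \(P\) project onto the span of the current list, and
suppose that \(\Tr(P\rho_x)\le\eps\). Put \(\rho'=(I-P)\rho_x(I-P)\). By the
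triangle inequality for the Hilbert--Schmidt norm,
\[
    \sqrt{\Tr(B\rho')}=\|\sqrt B(I-P)\sqrt{\rho_x}\|_2
    \ge\|\sqrt B\sqrt{\rho_x}\|_2-\|P\sqrt{\rho_x}\|_2
    \ge\frac12-\sqrt\eps\ge\frac14.
\]
The Cauchy--Schwarz inequality now gives
\[
    \Tr(\rho'\rho_x)=\Tr(\rho'^2)\ge\frac{(\Tr B\rho')^2}{\Tr B^2}
    \ge\gamma:=\frac1{2^{k+10}\eps}.
\]
So some BB84 state \(\ket\psi\) in the mixture has
\(\bra\psi\rho'\ket\psi\ge\gamma\). We append it to the list. This adds to \(P\)
the projector onto the unit vector \(\ket\varphi\) proportional to
\((I-P)\ket\psi\). Hence \(\Tr(P\rho_x)\) grows by
\(\bra\varphi\rho_x\ket\varphi\ge\bra\psi\rho'\ket\psi\ge\gamma\).

After at most \(N=\lfloor2^{k+10}\eps^2\rfloor+1\) steps we have
\(\Tr(P\rho_x)>\eps\), and still \(P\le\Pi_x\). Pad the list to length \(N\) by
repeating an entry. If an input \(y\ne x\) had the same list, we would have
\(P\le\Pi_y\) and \(\Tr(\Pi_y\rho_x)>\eps\), which is impossible. Therefore
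\(2^n/3\le4^{kN}\).
\end{proof}

We now give a matching construction. Let \(t\) and \(k\) be integers with
\begin{equation}\label{eq:params}
    t\ge10,\qquad2t+\log(8n/t)\le k\le n/4,
\end{equation}
and put \(m=k-t\). For each \(s\in\{0,1\}^m\), choose an \(n\times2t\) binary
matrix \(G_s\) and a vector \(c_s\in\{0,1\}^{2t}\), all uniformly and
independently. They are chosen once and made public. They define an affine code
whose \(s\)-th symbol is
\[
    xG_s+c_s=(v_s^x,\beta_s^x)\in\{0,1\}^t\times\{0,1\}^t.
\]
As in \cite{VZ}, we turn this string into the BB84 state
\(\ket{\theta_s^x}=\ket{v_s^x}_{\beta_s^x}\). Let \(b(x)\) be the first \(m\)
bits of \(x\). To hash \(x\), the sender draws a private uniform \(s\) and
prepares
\begin{equation}\label{eq:short}
    \ket s_{b(x)}\otimes\ket{\theta_s^x}.
\end{equation}
The hash \(\rho_x\) is the uniform mixture of these \(2^m\) orthogonal states.

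To test a candidate \(y\), the verifier measures the first register in basis
\(b(y)\) and obtains some \(s\). The verifier then measures the second register
in basis \(\beta_s^y\) and accepts if the outcome is \(v_s^y\). The acceptance
operator is exactly \(\Pi_y\).

\medskip\noindent\emph{Collision resistance.}
Fix \(x\ne y\) and condition on the codeword of \(x\). The states
\(\ket{\theta_s^y}\) are then independent uniform BB84 states. The squared
overlaps between the bases \(b(x)\) and \(b(y)\) form a doubly stochastic
matrix. Hence
\[
    \Tr(\Pi_y\rho_x)=2^{-m}\sum_sY_s,\qquad
    Y_s=\bra{\theta_s^y}\sigma_s\ket{\theta_s^y},
\]
where each \(\sigma_s\) is a fixed mixture of the states
\(\ket{\theta_{s'}^x}\). In particular, the \(Y_s\) are independent.

Let \(Y\) be the fidelity between a fixed and a uniformly random \(t\)-qubit
BB84 state. Its moments are \(\E Y^r=((1+2^{1-r})/4)^t\) for \(r\ge1\). Thus
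\(\E Y=2^{-t}\), and \(\E Y^r\le(3/8)^t\) for \(r\ge2\). With
\(\lambda=t\ln(4/3)\) we obtain
\[
    \E e^{\lambda Y}\le1+\lambda2^{-t}+e^\lambda(3/8)^t
    \le\exp\bigl((\lambda+1)2^{-t}\bigr).
\]
By convexity, the same bound holds for each \(Y_s\). Markov's inequality and
Eq.~\eqref{eq:params} give
\[
    \Pr\bigl[\Tr(\Pi_y\rho_x)>2^{1-t}\bigr]
    \le\exp\bigl(-(\lambda-1)2^{m-t}\bigr)\le e^{-1.5n},
\]
because \(\lambda-1\ge3t/16\) and \(2^{m-t}\ge8n/t\). There are fewer than
\(4^n\) pairs \((x,y)\), so \(\eps(\rho)\le2^{1-t}\) except with probability
\(e^{-n/10}\).

\medskip\noindent\emph{Secrecy.}
For \(s\ne s'\), the last \(n-m\) rows of \((G_s\,|\,G_{s'})\) have rank \(4t\)
except with probability \(2^{4t-(n-m)}\). This holds for all pairs at once
except with probability \(2^{3m+4t-n}\le2^{-m}\). Fix a code with this property.
For a uniform \(x\), conditioned on \(b(x)=b\), the symbols
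\((v_s^x,\beta_s^x)\) are then uniform and pairwise independent.

Consider an element \(E_o\) of a measurement of one copy. Let \(p_{(b,\beta)}\)
be the outcome distribution of the state \(E_o/\Tr E_o\) in the basis
\((b,\beta)\in\{0,1\}^k\). Then
\[
    f(x,o)=\sum_s2^t\,p_{(b(x),\beta_s^x)}(s,v_s^x).
\]
Given \(b(x)=b\), the terms are pairwise independent. The \(s\)-th term has mean
\(\E_\beta\sum_vp_{(b,\beta)}(s,v)\), and these means add up to \(1\). Its
second moment is \(2^t\,\E_\beta\sum_vp_{(b,\beta)}(s,v)^2\). Adding the
variances, averaging over \(b\) and applying Lemma~\ref{lem:ur}(a), we get
\(\E_xf(x,o)^2\le1+2^t(3/4)^k\). By Eq.~\eqref{eq:info},
\begin{equation}\label{eq:leak}
    I_1(\rho)\le\log\bigl(1+2^t(3/4)^k\bigr).
\end{equation}

For \(n\ge256\), the values \(t=l+2\) and \(k=3l+7-\lfloor\log(l+2)\rfloor\)
satisfy Eq.~\eqref{eq:params}. They give \(2^{1-t}\le1/(2n)\) and
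\[
    2^t(3/4)^k=O\bigl(l\,(27/32)^l\bigr)=O(n^{-0.24}),
\]
since \(\log(32/27)>0.245\). On the other hand, if \(\eps=1/(2n)\) and
\(k\le3\log n\), then Lemma~\ref{lem:lower} forces
\[
    2^k\ge\frac{n^2(n-2-6\log n)}{1536\log n}.
\]
Together these bounds prove our main result on length.

\begin{theorem}\label{thm:short}
Let \(n\ge256\) and \(t=l+2\). With probability at least
\(1-e^{-n/10}-2^{-m}\) over the public code, Eq.~\eqref{eq:short} defines a BB84
hash function with
\[
    k=3l+7-\lfloor\log(l+2)\rfloor,\qquad
    F(\rho)\le\eps(\rho)\le\frac1{2n},\qquad I_1(\rho)=O(n^{-0.24}).
\]
The code has a description of polynomial size. Hashing and verification use
polynomial-time classical computation and single-qubit BB84 operations.
Conversely, every BB84 hash function with \(\eps(\rho)\le1/(2n)\) has
\(k\ge3\log n-\log\log n-O(1)\).
\end{theorem}

For \(n=2^{20}\), this hash has \(63\) qubits, and Eq.~\eqref{eq:leak} bounds
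its leakage by \(0.08\) bits. The hash of \cite{VZ} has at least \(2^{19}\)
qubits for the same collision bound.

\section{EXPLICIT QUANTUM HASHING SECURE FOR MANY COPIES}

In practice many copies of a hash may be issued, one for each verification.
Their number is limited by the following standard decoding bound.

\begin{lemma}\label{lem:decode}
For every quantum hash function \(\rho\), some measurement recovers \(x\) from
\(\rho_x^{\otimes T}\) with error probability at most \(2^{n+2}\eps(\rho)^T\).
\end{lemma}
\begin{proof}
The Hayashi--Nagaoka inequality \cite[Lemma~2]{HN} states that, for
\(0\le S\le I\) and \(S'\ge0\),
\[
    I-(S+S')^{-1/2}S(S+S')^{-1/2}\le2(I-S)+4S',
\]
with inverses taken on the support. Put \(\Sigma=\sum_y\Pi_y^{\otimes T}\) and
use the measurement elements \(\Sigma^{-1/2}\Pi_y^{\otimes T}\Sigma^{-1/2}\).
Taking \(S=\Pi_x^{\otimes T}\) and \(S'=\Sigma-S\) bounds the error on input
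\(x\) by \(4\sum_{y\ne x}(\Tr\Pi_y\rho_x)^T\).
\end{proof}

To approach this limit, each copy should use up only about \(\log(1/\eps)\) bits
of the entropy of \(x\). We therefore let many copies share the same secret
basis, which Lemma~\ref{lem:ur}(b) permits.

Given \(\eps,\delta\in(0,1)\), set
\begin{equation}\label{eq:tL}
    t=\Bigl\lceil\log\frac1\eps\Bigr\rceil+1,\qquad
    L=\Bigl\lceil\frac{t+2\log(4n^2/\delta)}{\log(4/3)}\Bigr\rceil,
\end{equation}
and assume \(11L\le\sqrt n\). Then
\[
    \eta:=n^22^t(3/4)^L\le\bigl(\delta/(4n)\bigr)^2<1.
\]
Let \(R\) be the least power of two with \(R^2\ge6n\), so that
\(2\sqrt n<R<5\sqrt n\le n\). Cut \(x\) into \(L\)-bit pieces
\(x_0,x_1,\ldots\in\F\), padding the last one with zeros. For \(u\in\F\), let
\(r(u)\in\{0,\ldots,R-1\}\) be the number written by the first \(\log R\) bits
of \(u\). Define
\[
    P_x(u)=\sum_ix_iu^i,\qquad Q_x(u)=\sum_{i<R}x_iu^i,\qquad
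    b_x(u)=x_{R+r(u)}.
\]
To hash \(x\), the sender draws independent uniform \(u,z,v\in\F\) and prepares
\begin{equation}\label{eq:explicit}
    \ket{u,z,c}\otimes\ket v_{b_x(u)},\qquad c=[zP_x(u)+Q_x(u)v]_t.
\end{equation}
The first \(2L+t\) qubits are in the computational basis and may be sent as
classical bits. The total length is \(k=3L+t\). To test \(y\), the verifier
measures the last register in basis \(b_y(u)\), obtains \(v'\), and accepts if
\(c=[zP_y(u)+Q_y(u)v']_t\).

\medskip\noindent\emph{Collision resistance.}
The input \(y=x\) is always accepted. For \(y\ne x\), acceptance means that
\[
    [z(P_x(u)-P_y(u))]_t=[Q_y(u)v'-Q_x(u)v]_t.
\]
The polynomial \(P_x-P_y\) is nonzero and has fewer than \(n\) roots. The
element \(z\) is independent of \((u,v,v')\). Thus, if \(u\) is not a root, the
left-hand side is uniform given \((u,v,v')\). Hence
\[
    \eps(\rho)\le2^{-t}+n2^{-L}\le2^{1-t}\le\eps.
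\]

\medskip\noindent\emph{Secrecy.}
Let \(tT\le n-11L\sqrt n\). Write \(x=(x',x'')\), where \(x'\) consists of the
first \(2RL\) bits. Then \(Q_x\) and \(b_x\) depend only on \(x'\), and \(x''\)
has at least \(tT+L\) bits. Let \(s=(u_j,z_j)_{j\le T}\) be the public random
elements of the \(T\) copies. In copy \(j\) we have \(c_j=a_j+h_j\), where
\[
    a_j=[z_jP_x(u_j)]_t,\qquad h_j=[Q_x(u_j)v_j]_t.
\]
We call \(h_j\) the mask. We call \(s\) \emph{good} if
\begin{enumerate}
\item the points \(u_1,\ldots,u_T\) are distinct;
\item each group \(\mathcal J_r=\{j\;|\;r(u_j)=r\}\) has at most \(R\) elements;
\item the \(\mathrm{GF}(2)\)-linear map
\(\Lambda_s\colon x''\mapsto([z_jP_{(0,x'')}(u_j)]_t)_{j\le T}\) is onto
\(\{0,1\}^{tT}\).
\end{enumerate}

The first condition fails with probability at most \(n^22^{-L-1}\). The second
fails with probability at most
\[
    R\binom TRR^{-R}\le R\,(eT/R^2)^R\le R2^{-R}\le2^{-L}.
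\]
For the third, the root count used above gives, for a uniform \(x''\),
\[
    \E_s2^{-\rank\Lambda_s}=\Pr_{s,x''}[\Lambda_sx''=0]
    \le2^{-tT-L}+(2^{-t}+n2^{-L})^T.
\]
The variable \(2^{tT-\rank\Lambda_s}-1\) is nonnegative, and it is at least
\(1\) when \(\Lambda_s\) is not onto. So the third condition fails with
probability at most
\[
    2^{-L}+(1+n2^{t-L})^T-1\le2^{-L}+2n^22^{t-L},
\]
where we used \(Tn2^{t-L}\le\eta<1\). Altogether,
\begin{equation}\label{eq:bad}
    \Pr[s\text{ is not good}]\le3n^22^{t-L}=3(2/3)^L\eta\le\eta.
\end{equation}

Fix a good \(s\) and any state \(\tau\) of \(T\) blocks of \(L\) qubits. Suppose
that block \(j\) of \(\tau\) is measured in basis \(b_x(u_j)\), with outcome
\(v_j\). Let \(D_{x'}\) be the resulting law of \((h_1,\ldots,h_T)\), and let
\(\Delta(x')\) be its distance from uniform. We claim that
\begin{equation}\label{eq:masks}
    \E_{x'}\Delta(x')\le\sum_{r=0}^{R-1}\sqrt{|\mathcal J_r|\,2^t(3/4)^L}
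    \le\sqrt{RT\,2^t(3/4)^L}\le\sqrt\eta.
\end{equation}
To see this, measure the groups one after another, and condition on the bases
and outcomes of the groups before \(r\). This fixes the state of group \(r\).
Its common basis \(x_{R+r}\) and the polynomial \(Q_x\) have played no part so
far, so they are still uniform and independent. By the first two conditions, the
multipliers \(Q_x(u_j)\), \(j\in\mathcal J_r\), are values of a random
polynomial of degree less than \(R\) at no more than \(R\) distinct points. They
are therefore independent and uniform.

By Lemma~\ref{lem:ur}(b), the masks of group \(r\) are on average within
\(\sqrt{|\mathcal J_r|2^t(3/4)^L}\) of uniform, given \(x'\) and the earlier
outcomes. These data determine the earlier masks. We now replace the masks by
uniform strings one group at a time, starting from the last, as in block-source
extraction \cite{NZ}. The triangle inequality gives the first bound in
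Eq.~\eqref{eq:masks}, and the Cauchy--Schwarz inequality gives the second.

Now consider any measurement of \(\rho_x^{\otimes T}\). The registers holding
\(s\) and \(c=(c_j)_{j\le T}\) are classical. We may thus assume that their
values are part of the outcome, so that \(E_o=\ket{s,c}\bra{s,c}\otimes E'_o\).
Taking \(\tau=E'_o/\Tr E'_o\) and \(a=(a_j)_{j\le T}\), we obtain from
Eq.~\eqref{eq:explicit}
\[
    \Tr(E_o\rho_x^{\otimes T})=2^{-3LT}\Tr(E'_o)\,D_{x'}(c+a),\qquad
    f(x,o)=2^{tT}D_{x'}(c+a).
\]
If \(s\) is good, the third condition makes \(a\) uniform given \(x'\). Hence
\[
    \E_x(f(x,o)-1)_+=\E_{x'}\Delta(x')\le\sqrt\eta.
\]
Under \(\nu\) the value \(s\) is uniform, and the mean of \(f\) given any \(s\)
is \(1\). With Eq.~\eqref{eq:bad} this yields
\(\E(f-1)_+\le\sqrt\eta+\eta\le2\sqrt\eta\).

Finally, \(0\le f\le2^n\). The function \(f\log f\) is nonpositive on \([0,1]\)
and convex on \([1,2^n]\), so \(f\log f\le2n(f-1)_+\). By Eq.~\eqref{eq:info},
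\(I_T(\rho)\le4n\sqrt\eta\le\delta\). Combining this with
Lemma~\ref{lem:decode}, we arrive at our main result on copies.

\begin{theorem}\label{thm:copies}
Let \(\eps,\delta\in(0,1)\), let \(t\) and \(L\) be given by Eq.~\eqref{eq:tL},
and suppose \(11L\le\sqrt n\). Eq.~\eqref{eq:explicit} defines an explicit
polynomial-time BB84 hash function, verified by BB84 measurements, with
\[
    k=3L+t=O\Bigl(\log\frac n{\eps\delta}\Bigr),\qquad
    F(\rho)\le\eps(\rho)\le\eps,
\]
and
\[
    I_T(\rho)\le\delta\quad\text{for all }T\le\frac{n-11L\sqrt n}t.
\]
In particular, for \(\eps=1/(2n)\), \(\delta=1/n\) and large \(n\), the hash has
\(O(\log n)\) qubits, and \((1-o(1))n/\log n\) copies leak at most \(1/n\) bits.
In contrast, for every quantum hash function with \(\eps(\rho)\le1/(2n)\), the
input can be recovered from \((1+o(1))n/\log n\) copies with probability at
least \(1-1/n\).
\end{theorem}

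\section*{CONCLUSIONS}

Private randomness reduces the length of a BB84 hash with verification error
\(1/(2n)\) from \(n/2+\Theta(\log^2n)\) to \(3\log n-\log\log n+O(1)\) qubits,
and both lengths are optimal in their models. At the same time the leakage falls
from \(\Omega(n)\) bits to \(o(1)\). At the cost of a constant factor in length,
the hash becomes explicit and stays hiding for asymptotically as many copies as
any quantum hash can.

These guarantees concern testing a hash against a classical candidate chosen
independently of the sender's randomness. Secrecy is measured as in \cite{GI},
by accessible information about a uniform input. It does not cover an adversary
who stores the qubits and measures them after learning part of the input
\cite{KRBM}. We have also assumed ideal single-qubit devices, and leave the
treatment of noise, losses and multi-photon pulses open.

\end{document}
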